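\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\nnz}{\mathtt{nnz}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MC}{\mathrm{maxcut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Reweighting and Hardness for Robust Subspace Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Robust subspace approximation asks for a $k$-dimensional subspace $F$ minimizing $\sum_i M(\dist(a_i,F))$, where $a_1,\dots,a_n$ are the rows of $A\in\R^{n\times d}$. For $M(x)=x^p$ with $p\in[1,2)$, Clarkson and Woodruff found a $(1+\eps)$-approximation in input sparsity time plus $\exp(\poly(k/\eps))$. Later coresets bring the exponent down to about $k^2/\eps$. Let
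\[
\Lambda=\min\{k/\eps,\ k^{3/2}/\sqrt\eps\}.
\]
\begin{enumerate}
\item For $M(x)=x^p$, we give a $(1+\eps)$-approximation in time
\[
O(\nnz(A))+(n+d)\poly(k/\eps)+\exp(\tilde O(\Lambda)).
\]
\item The same exponent suffices for every convex loss that is concave as a function of $x^2$, including the Huber, Fair and $L_1-L_2$ losses.
\item For this class the exponent is essentially optimal whenever $\eps\ge1/k$. The Huber loss requires exponent $(k/\eps)^{1-o(1)}$, unless 3SAT formulas of size $m$ can be decided in time $2^{m^{1-\Omega(1)}}$.
\item For each $p\in[1,2)$ the problem is APX-hard, and under the same hypothesis our dependence on $k$ is essentially optimal. It is NP-hard even for $k=1$.
\end{enumerate}
\end{abstract}

\section{Introduction}

An instance of {\sf Subspace Approximation} consists of points $a_1,\dots,a_n\in\R^d$, which form the rows of a matrix $A$, together with an integer $k<d$ and a loss $M$. The cost of a $k$-dimensional subspace $F$ is $\cost(F)=\sum_iM(\dist(a_i,F))$, and $\OPT$ is the least cost. The loss $x^2$ gives principal component analysis (PCA). Losses that grow more slowly give outliers less influence \cite{DZHZ}, but the problem can no longer be solved by one singular value decomposition.

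Approximation schemes for $M(x)=x^p$ were developed in \cite{SV,DV,FMSW,FL}. For rational $p\in[1,2)$, Clarkson and Woodruff \cite{CW} reached time
\[
O(\nnz(A))+(n+d)\poly(k/\eps)+\exp(\poly(k/\eps)),
\]
where $\nnz(A)$ counts the nonzero entries of $A$. They shrink the instance and then solve a system of polynomial inequalities. For general $M$-estimators they shrink the instance but leave the small problem unsolved.

Subsequent work has concentrated on the shrinking step. There are now strong coresets of size $\tilde O(k/\eps^2)$ \cite{WY25,LMW}. There are also sets of $\tilde O(k/\eps)$ input points whose span contains a good solution, for $1<p<2$, and that size is optimal \cite{WY24}. A $k$-dimensional subspace of such a span still has $k^2/\eps$ parameters. Accordingly, $\tilde O(k^2/\eps)$ is the smallest exponent we can extract from the literature; see also \cite{BMPVW} on constrained versions.

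Turning to lower bounds, constant-factor hardness is known for $p>2$ \cite{DTV,GRSW}. For $p<2$, NP-hardness with a gap of $1+1/\poly(d)$ is proved in \cite{CW}. Much larger gaps hold for hyperplanes under stronger assumptions. In particular, Bhattiprolu \cite{Bha} obtains an almost polynomial gap for $p=1$ and $k=d-1$, assuming that NP has no randomized quasipolynomial algorithms.

\subsection{Our Contributions}

How small can the exponent be? We show that searching over point weights is much cheaper than searching over subspaces. Throughout,
\[
\Lambda\equiv\min\{k/\eps,\ k^{3/2}/\sqrt\eps\},
\]
so that $\Lambda=k/\eps$ exactly when $\eps\ge1/k$. Our algorithms succeed with constant probability.

\begin{theorem}\label{thm:lp}
For fixed $p\in[1,2)$ and $M(x)=x^p$, a $(1+\eps)$-approximate subspace can be found in time
\[
O(\nnz(A))+(n+d)\poly(k/\eps)+\exp\big(O(\Lambda\log^2(k/\eps))\big).
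\]
\end{theorem}

Up to logarithms, this divides the exponent $k^2/\eps$ by $\max\{k,\sqrt{k/\eps}\}$. The method uses only the following properties of the loss.

\begin{definition}[the class $\cM$]
A nonzero function $M:[0,\infty)\to[0,\infty)$ with $M(0)=0$ belongs to $\cM$ if $M$ is convex and $\phi(s)\equiv M(\sqrt s)$ is concave.
\end{definition}

The class contains $x^p$ for $p\in[1,2]$, as well as the Huber, Fair and $L_1-L_2$ losses.

\begin{theorem}\label{thm:M}
For $M\in\cM$ and a parameter $K=(\log n)^{O(\log 2k)}$, a $(1+\eps)$-approximate subspace can be found in time
\[
O(\nnz(A)\log n)+(n+d)\poly(K/\eps)+\exp\big(O(\Lambda\log^4(k/\eps))\big).
\]
\end{theorem}

Our lower bounds are reductions from {\sf GapCut}, a gap version of Max-Cut on bounded-degree graphs with $N$ vertices (Fact~\ref{fact:cut}). To read them as time bounds we use \emph{Almost ETH}: for no $\beta>0$ does a randomized algorithm decide 3SAT formulas of size $m$ in time $2^{m^{1-\beta}}$. Karthik and Minzer \cite{KM} use a hypothesis of this form for the analogous question about $k$-means. We avoid ETH itself, since refutations of it have been announced (see \cite{Bar}). The reductions are unconditional.

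\begin{theorem}\label{thm:huber}
There is $c>0$ such that, whenever $k\le N\le k^2/\log^4k$, {\sf GapCut} reduces in randomized polynomial time to $(1+ck/N)$-approximation for the Huber loss, with rank $k$, $d=2k$ and $n=O(N)$.

Hence, under Almost ETH, for every $\alpha\in[0,1]$ and $\beta>0$ there is no $2^{(k/\eps)^{1-\beta}}\poly(n,d)$-time algorithm for $\eps=ck^{-\alpha}$.
\end{theorem}

So $k/\eps$ is the right exponent for the class $\cM$ when $\eps\ge1/k$. By Theorem~\ref{thm:M}, it stops being the right exponent once $\eps$ is polynomially smaller than $1/k$.

\begin{theorem}\label{thm:hardlp}
For each $p\in[1,2)$ there is $c>0$ such that {\sf GapCut} reduces in polynomial time to each of the following problems for $M(x)=x^p$:
\begin{enumerate}
\item[(i)] $(1+c)$-approximation with $k=N$, $d=2N$ and $n=O(N)$;
\item[(ii)] $(1+cN^{-3})$-approximation with $k=1$ and $d=N$.
\end{enumerate}
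Both are therefore NP-hard. Under Almost ETH they require exponents $k^{1-o(1)}$ and $\eps^{-1/3+o(1)}$ respectively.
\end{theorem}

These bounds leave two gaps. For the particular losses $x^p$, we settle the dependence on $k$ but not that on $\eps$, because our proof of Theorem~\ref{thm:huber} uses the jump in the second derivative of the Huber loss. Also, we have no matching lower bound for any loss when $\eps\ll1/k$. For $k=1$ and $M(x)=x^p$, the exponent lies between about $\eps^{-1/3}$ and $\eps^{-1/2}$.

\subsection{Technical Overview: Hardness}

To get exponent $k/\eps$, each dimension of $F$ must store $1/\eps$ Boolean variables. We store them as signs of nearly orthonormal random linear functionals of the projection onto $F^\perp$. Each functional moves some squared distances by about $\sqrt\eps$. We place these distances near the Huber threshold, where the loss acts as a double well even at that scale. Points of small norm have exactly quadratic cost, and we use them to adjust the linear terms.

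For $x^p$ we refine the simplex construction of \cite{CW}. Tilting pairs of simplex vertices towards each other forces $F$ to choose one direction from each pair.

\subsection{Technical Overview: Algorithms}

Because $\phi$ is concave, a guess for the optimal squared distances gives a quadratic upper bound on the cost, and weighted PCA minimizes that bound. This is one step of iteratively reweighted least squares \cite{DZHZ,LM}. The error is of second order, so it is enough to know the squared distances to relative accuracy $\sqrt\eps$.

These distances are values of a quadratic form that differs from the identity in only $k$ directions. Its log-determinant divergence from the identity is therefore $\tilde O(k)$, after slight regularization. We start from the identity and repeatedly guess a point on which the current form is wrong. A rank-one correction at that point lowers the divergence by $\Omega(\eps)$, so $\tilde O(k/\eps)$ guesses suffice. Such corrections come from kernel learning \cite{KSD}, and the passage from a mistake bound to a cover is due to Zhang \cite{Zha}.

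For $\eps<1/k$ we also use the fact that the optimum is an eigenspace of its own reweighted covariance. We guess it directly along about $\sqrt{k/\eps}$ heavy directions. Along the other directions it has so little weight that a coarser form of the first method is enough.

\section{Notation and Terminology}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $t_+=\max\{t,0\}$. Projections are orthogonal. We assume that $\eps$ is below a small constant. We count real arithmetic operations, allow evaluations of $M$, $M'$ and $M^{-1}$, and treat eigendecompositions as polynomial-time operations.

A loss $M\in\cM$ is strictly increasing. It is differentiable on $(0,\infty)$, since convexity of $M$ and concavity of $\phi$ order its one-sided derivatives in opposite ways. The function $\phi$ is subadditive, $\phi(s)/s$ is nonincreasing, and for $c\ge1$, $s>0$ and $t\ge0$,
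\begin{equation}\label{eq:growth}
cM(x)\le M(cx)\le c^2M(x),\qquad s\phi'(s)\le\phi(s),\qquad |\phi(t)-\phi(s)|\le|t-s|\,\phi(s)/s .
\end{equation}
Since $\phi'$ is nonincreasing and $2\sqrt s\,\phi'(s)=M'(\sqrt s)$ is nondecreasing, for $s,t>0$,
\begin{equation}\label{eq:deriv}
\phi'(t)\text{ lies between }\phi'(s)\text{ and }\sqrt{s/t}\,\phi'(s).
\end{equation}

To \emph{guess} an object is to branch over all its possible values. A branch is abandoned if one of its steps is impossible or exceeds its stated size bound.

\section{Sketching and sampling}

The reduction to a small instance follows the plan of \cite{CW}. We quote its first step, and prove the other two in the form we need. By \eqref{eq:growth}, $\sqrt{M(x)}/x$ is nonincreasing, so $\sqrt M$ is subadditive and each $M\in\cM$ is \emph{nice} in the sense of \cite{CW}.

\begin{fact}[\cite{CW}, algorithms {\sc ConstApprox} and {\sc DimReduce}]\label{fact:cw}
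For $M\in\cM$, with constant probability one can find an orthonormal basis of a subspace $U$ that contains a $k$-dimensional subspace of cost at most $(1+\eps)\OPT$. The dimension is $D=\poly(K/\eps)$ and the time is $O(\nnz(A)\log n)+(n+d)\poly(K/\eps)$. For $M(x)=x^p$ with $p\in[1,2)$, the dimension is $\poly(k/\eps)$ and the time is $O(\nnz(A))+(n+d)\poly(k/\eps)$.
\end{fact}

A \emph{sparse embedding} $S\in\R^{m\times d}$ has one random sign in a random position of each column. If $W$ has $t$ orthonormal columns, then $\E\|W^\top S^\top SW-I\|_F^2\le2t^2/m$ \cite{MM,NN}. We call $\|W^\top S^\top SW-I\|$ the distortion of $S$ on the column space of $W$.

\begin{lemma}\label{lem:sketch}
There is $m=O(D^2/\eps^2)$ such that, with probability $0.9$, $S$ is injective on $U$ and every subspace $F\subseteq U$ has
\[
\sum_iM(\dist(Sa_i,SF))=(1\pm3\eps)\cost(F).
\]
\end{lemma}

\begin{proof}
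Write $a_i=h_i+b_i$ with $h_i\in U$ and $b_i\perp U$. Let $\xi_i$ be the distortion on the span of $U$ and $a_i$, and put $\zeta_i=\xi_i+\xi_i^2/\eps$. Choose $m$ so that $\E\xi_i^2\le(\eps/100)^2$. By Markov's inequality, with probability $0.9$ the distortion on $U$ is at most $\eps$ and $\sum_i\zeta_iM(\|b_i\|)\le\eps\sum_iM(\|b_i\|)$.

For $u\in U$, the difference between $\|S(a_i-u)\|^2$ and $\|a_i-u\|^2$ is then at most
\[
\xi_i\|b_i\|^2+2\xi_i\|b_i\|\|h_i-u\|+\eps\|h_i-u\|^2\le2\eps\|a_i-u\|^2+\zeta_i\|b_i\|^2 .
\]
Thus $r_i=\dist(a_i,F)$ and $r_i'=\dist(Sa_i,SF)$ satisfy $|r_i'^2-r_i^2|\le2\eps r_i^2+\zeta_i\|b_i\|^2$. Since $r_i\ge\|b_i\|$, \eqref{eq:growth} gives $|M(r_i')-M(r_i)|\le2\eps M(r_i)+\zeta_iM(\|b_i\|)$. Sum over $i$, using $\sum_iM(\|b_i\|)\le\cost(F)$.
\end{proof}

\begin{lemma}\label{lem:sample}
Given $x_1,\dots,x_n\in\R^D$, in time $n\,\poly(D/\eps)$ one can draw weights $\omega_i\in\{0\}\cup[1,n^{O(\log\log n)}]$ with the following property. For $D\times D$ matrices $X$, put
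\[
f(X)=\sum_iM(\|Xx_i\|),\qquad\tilde f(X)=\sum_i\omega_iM(\|Xx_i\|).
\]
For any fixed $t>0$, with probability $0.9$ only $\poly(D\log n/\eps)$ weights are nonzero, $|\tilde f-f|=O(\eps)t$ wherever $f\le t$, and $\tilde f\ge(1-O(\eps))t$ elsewhere.
\end{lemma}

\begin{proof}
Start with unit weights and run $R=\lceil\log_2\log_2n\rceil$ rounds. In each round, group the surviving points by weight, and let $\tau_i$ be the leverage score of $x_i$ within its group. Keep $x_i$ with probability $q_i$, where $q_i$ is $\min\{1,T\sqrt{\tau_i}+1/n\}$ rounded up to a power of two, and divide its weight by $q_i$. The parameter $T$ is set below.

There are $O(R\log n)$ groups, and the scores in each sum to at most $D$. By Cauchy--Schwarz and Markov, with probability $0.95$ every round takes $n'$ points to at most $T'\sqrt{n'}$, where $T'=T\,\poly(D\log n)$. At most $2T'^2$ points then remain. The first round takes time $O(nD^2+D^3)$, and each later round handles at most $T'\sqrt n$ points.

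Summing over the group of $i$, we have $\|Xx_i\|^2\le\tau_i\sum_j\|Xx_j\|^2$. By \eqref{eq:growth} and subadditivity, $M(\|Xx_i\|)\le\sqrt{\tau_i}\sum_jM(\|Xx_j\|)$. So for fixed $X$, each reweighted term with $q_i<1$ is at most $1/T$ times the current total. A Chernoff bound in each round gives $\tilde f(X)=(1\pm2\eps)f(X)$, except with probability $2R\exp(-T\eps^2/3R^2)$.

Restrict $X$ to the span of the $x_i$. Then $\mathcal B=\{f\le t\}$ is the unit ball of a norm, and it has an $\eps$-net $\mathcal N$ of size at most $(3/\eps)^{D^2}$. Choose $T=\poly(DR/\eps)$ so that the estimate holds on all of $\mathcal N$ with probability $0.95$. Since $\mathcal B\subseteq2\,\mathrm{conv}\,\mathcal N$, the convex functions $f$ and $\tilde f$ are $O(t)$ on $2\mathcal B$. They are therefore $O(t)$-Lipschitz on $\mathcal B$, which proves the claim there. The claim outside $\mathcal B$ follows because $\tilde f$ is nondecreasing along rays.
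\end{proof}

\section{Guessing quadratic forms}

For a positive definite $m\times m$ matrix $Z$, let $\Psi(Z)=\tr Z-\log\det Z-m$. This is the sum of $\lambda-1-\log\lambda\ge0$ over the eigenvalues $\lambda$ of $Z$.

\begin{lemma}\label{lem:guess}
Given $x_1,\dots,x_n\in\R^m$, $\delta\in(0,1/2]$ and $b>0$, one can list at most $(2n+1)^{4b/\delta^2}$ positive definite matrices, in polynomial time each, with the following property. For every $Z\succ0$ with $\Psi(Z)\le b$, some listed $Y$ has
\[
|x_i^\top Zx_i-x_i^\top Yx_i|\le\delta\,x_i^\top Yx_i\le2\delta\,x_i^\top Zx_i\qquad\text{for all }i.
\]
Moreover, $Y^{-1}-I$ is a linear combination of at most $4b/\delta^2$ known matrices $x_ix_i^\top$.
\end{lemma}

\begin{proof}
Start from $Y=I$. A \emph{move} picks a nonzero $x_i$ and $\theta=\pm\delta/2$, and replaces $Y^{-1}$ by
\[
Y^{-1}+\theta\,x_ix_i^\top/(x_i^\top Yx_i).
\]
This preserves positive definiteness and multiplies $\det Y^{-1}$ by $1+\theta$. List the results of all sequences of at most $4b/\delta^2$ moves.

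The potential $\Psi(Y^{-1/2}ZY^{-1/2})$ is nonnegative and starts at no more than $b$. With $u=x_i^\top Zx_i/x_i^\top Yx_i$, a move changes it by
\[
\theta u-\log(1+\theta)\le\theta(u-1)+\theta^2 .
\]
If $|u-1|>\delta$, one choice of sign makes this less than $-\delta^2/4$. So a sequence of at most $4b/\delta^2$ such moves reaches a matrix with $|u-1|\le\delta$ for every $i$. The second inequality follows from $u\ge1/2$.
\end{proof}

\section{Main Algorithm}

We use the following solver, which is constructed in \S\ref{sec:small}. It lets each point have its own loss.

\begin{theorem}\label{thm:small}
Let $a_1,\dots,a_n\in\R^d$, let $M_1,\dots,M_n\in\cM$, and put $N=n+d+1/\eps$. Given $\Delta>0$, a deterministic algorithm outputs a $k$-dimensional subspace $F$ in time $\exp(O(\Lambda\log^2N))$. If the minimum $\OPT$ of $\sum_iM_i(\dist(a_i,F))$ is at most $\Delta$, then $F$ has cost at most $\OPT+\eps\Delta$.
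\end{theorem}

\noindent{\bf Algorithm} {\sc Approx}$(A,k,\eps)$.
\begin{enumerate}
\item Compute $U$ by Fact~\ref{fact:cw} and $S$ by Lemma~\ref{lem:sketch}.
\item Identify $SU$ with $\R^D$. Represent $Sa_i$ by $x_i=(a_i',\beta_i)\in\R^{D+1}$, where $a_i'$ is its projection onto $SU$ and $\beta_i$ is its distance from $SU$. If some $k$-dimensional $F'\subseteq\R^D$ has cost zero, skip to Step 5 with that $F'$.
\item Draw weights for the $x_i$ by Lemma~\ref{lem:sample}. Let $\tilde f$ be the weighted cost, and let $F_0\subseteq\R^D$ be the unweighted PCA solution for the retained $a_i'$.
\item For $j=0,\dots,O(\log^2n)$, apply Theorem~\ref{thm:small} to the retained $a_i'$, with
\[
\Delta=2^{-j}\tilde f(F_0),\qquad M_i(x)=\omega_i\Big[M\Big(\sqrt{\beta_i^2+x^2}\Big)-M(\beta_i)\Big].
\]
Let $F'$ minimize $\tilde f$ among the outputs. (If $\tilde f(F_0)=0$, take $F'=F_0$.)
\item Return the subspace $F\subseteq U$ with $SF=F'$.
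\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{thm:lp} and \ref{thm:M}]
Each $M_i$ lies in $\cM$, and the objective in Step 4 is $\tilde f$ minus a nonnegative constant. Suppose $n'$ points are retained, with weights in $[1,W]$. Each has loss at most $\phi\big(\sum_j\dist(x_j,F_0)^2\big)$ under $F_0$. By optimality of PCA and subadditivity, this is at most $\min\tilde f$. Hence $\tilde f(F_0)\le n'W\min\tilde f$, and some $\Delta$ lies in $[\min\tilde f,2\min\tilde f]$. It follows that $\tilde f(F')\le(1+2\eps)\min\tilde f$.

Apply Lemma~\ref{lem:sample} with $t$ equal to twice the optimum of the instance in Step 2, and with $X$ ranging over projections onto complements of $k$-dimensional subspaces of $\R^D$. It shows that $F'$ is a $(1+O(\eps))$-approximation for that instance. By Lemma~\ref{lem:sketch} and Fact~\ref{fact:cw}, $F$ is one for $A$. Rescale $\eps$.

Apart from Fact~\ref{fact:cw} and Step 4, the time is $O(\nnz(A))+(n+d)\poly(D/\eps)$. In Step 4 we have $N=\poly(D\log n/\eps)$. If $k/\eps\le\sqrt{\log n}$, then $\Lambda\log^2N=o(\log n)$, and the step takes $O(n)$ time. Otherwise $\log\log n=O(\log(k/\eps))$. Then $\log N$ is $O(\log(k/\eps))$ for $x^p$, and $O(\log^2(k/\eps))$ in general.
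\end{proof}

\section{Algorithm for Small Problems}\label{sec:small}

We prove Theorem~\ref{thm:small} with error $O(\eps)\Delta$, which suffices after rescaling $\eps$. The algorithm generates candidate subspaces and keeps the cheapest.

\subsection{Normalization}

Let $\tau_i=M_i^{-1}(\Delta)$. Replace $a_i$ by $a_i/\tau_i$, and $M_i(x)$ by $M_i(\tau_ix)/\Delta$. Now $\OPT\le\Delta=1$ and $M_i(1)=1$, so $M_i(x)$ lies between $x$ and $x^2$. In particular, a subspace of cost at most $2$ has sum of squared distances at most $4$.

Next we arrange that $\|a_i\|^2\le8/\eps$. Let $E$ be spanned by the right singular vectors of $A$ whose singular values exceed $\sqrt{8/\eps}$. Let $S$ be the positive definite contraction that equals the identity on $E^\perp$ and makes those singular values of $AS$ equal to $\sqrt{8/\eps}$. Replacing $A$ by $AS$ does not increase $\OPT$, because $\dist(Sa,SF)\le\dist(a,F)$.

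Conversely, let $F'$ have cost at most $2$ for $AS$. Every unit vector $u\perp F'$ has $\|ASu\|^2\le4$. Its component in $E$ therefore has squared norm at most $\eps/2$, and so $\|Su\|^2\ge1-\eps/2$. As $(S^{-1}F')^\perp=S(F'^\perp)$,
\[
\dist(a,S^{-1}F')=\max_{u\perp F',\,\|u\|=1}\frac{\ip{Sa}{u}}{\|Su\|}\le\frac{\dist(Sa,F')}{\sqrt{1-\eps/2}} .
\]
By \eqref{eq:growth}, mapping back loses a factor of at most $1+\eps$. So we may work with $AS$.

Put $\eta=(\eps/n)^2$ and $\phi_i(s)=M_i(\sqrt s)$. For the analysis, let $P$ be a rank-$k$ projection minimizing $\sum_i\phi_i(\eta+\|(I-P)a_i\|^2)$, and define
\[
s_i=\eta+\|(I-P)a_i\|^2,\qquad w_i=\phi_i'(s_i),\qquad C=\sum_iw_ia_ia_i^\top .
\]
Subadditivity, the bound $\phi_i(\eta)\le\eps/n$ and \eqref{eq:growth} give
\begin{equation}\label{eq:total}
\sum_iw_is_i\le\sum_i\phi_i(s_i)\le\OPT+\eps\le2 .
\end{equation}
By concavity, a rank-$k$ projection $P'$ with $\tr(CP')>\tr(CP)$ would have a smaller objective than $P$. Hence \emph{$P$ projects onto a span of eigenvectors of $C$}.

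\subsection{Reweighting}

For $e\in\R^n$, let $\|e\|_*^2=\sum_iw_ie_i^2/s_i$. For a positive vector $\sigma$, let $F_\sigma$ be spanned by $k$ leading eigenvectors of $\sum_i\phi_i'(\sigma_i)a_ia_i^\top$. These subspaces are the candidates.

\begin{lemma}\label{lem:reweight}
If $\sigma_i\ge s_i/2$ for all $i$, then $\cost(F_\sigma)\le\OPT+\eps+\|\sigma-s\|_*^2$.
\end{lemma}

\begin{proof}
We use the tangent of $\phi_i$ at $\sigma_i$, then optimality of $F_\sigma$ for weighted PCA, and then the tangent at $s_i$:
\begin{align*}
\cost(F_\sigma)&\le\sum_i\big[\phi_i(\sigma_i)+\phi_i'(\sigma_i)\big(\eta+\dist(a_i,F_\sigma)^2-\sigma_i\big)\big]\\
&\le\sum_i\big[\phi_i(\sigma_i)+\phi_i'(\sigma_i)(s_i-\sigma_i)\big]\\
&\le\sum_i\big[\phi_i(s_i)+(\phi_i'(\sigma_i)-w_i)(s_i-\sigma_i)\big].
\end{align*}
For $u\ge1/2$ we have $|u^{-1/2}-1|\le|u-1|$. So \eqref{eq:deriv} gives $|\phi_i'(\sigma_i)-w_i|\le w_i|\sigma_i-s_i|/s_i$. Now apply \eqref{eq:total}.
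\end{proof}

\subsection{The exponent $k/\eps$}

\begin{lemma}\label{lem:coarse}
For $\delta\in[\sqrt\eps,1/10]$, with $\exp(O(k\delta^{-2}\log^2N))$ branches we can guess a vector $\sigma$ and a subspace $H_0$ of dimension $O(k\delta^{-2}\log N)$ such that, for all $i$,
\[
|\sigma_i-s_i|\le\delta\sigma_i\qquad\text{and}\qquad\dist(a_i,H_0)^2\le\sigma_i .
\]
\end{lemma}

\begin{proof}
Let $\zeta=\eps^2\eta/8$ and $Z=I-(1-\zeta)P$. Then $\Psi(Z)\le k\log(1/\zeta)=O(k\log N)$, and $|\eta+a_i^\top Za_i-s_i|\le\eps\eta$. Guess $Y$ by Lemma~\ref{lem:guess} for the vectors $a_i$, and put $\sigma_i=\eta+a_i^\top Ya_i$. Then $|\sigma_i-s_i|\le\delta a_i^\top Ya_i+\eps\eta\le\delta\sigma_i$.

Let $H_0$ be spanned by the points used in the moves. The matrix $Y$ is symmetric, positive definite, and equal to the identity on $H_0^\perp$. Hence $a_i^\top Ya_i\ge\dist(a_i,H_0)^2$.
\end{proof}

Taking $\delta=\sqrt\eps$ gives $\|\sigma-s\|_*^2=O(\eps)$, by \eqref{eq:total}. With Lemma~\ref{lem:reweight}, this proves Theorem~\ref{thm:small} when $\eps\ge1/k$.

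\subsection{The exponent $k^{3/2}/\sqrt\eps$}

Suppose now that $\eps<1/k$, and put $\mu=\sqrt{\eps/k}$. Then $k\mu^2=\eps$ and $k^2\le k/\mu=\Lambda$.

\paragraph{Heavy directions.}
Guess $\sigma^0$ and $H_0$ by Lemma~\ref{lem:coarse} with $\delta=1/10$. Let $C_0=\sum_i\phi_i'(\sigma_i^0)a_ia_i^\top$, and let $\Pi_0$ project onto $H_0^\perp$. By \eqref{eq:deriv}, $\phi_i'(\sigma_i^0)\in[w_i/2,2w_i]$. Thus $C\preceq2C_0$, and $\tr(\Pi_0C_0\Pi_0)\le4\sum_iw_is_i\le8$.

Enlarge $H_0$ to $H$ by adding the eigenvectors of $\Pi_0C_0\Pi_0$ with eigenvalues above $\mu/2$. Let $\Pi$ project onto $H^\perp$, and write $b_i=\Pi a_i$ and $h_i=a_i-b_i$. Then
\begin{equation}\label{eq:tail}
\dim H=O(k\log N+1/\mu),\qquad\Pi C\Pi\preceq\mu I,\qquad\|b_i\|^2\le2s_i .
\end{equation}

Write $P=V^\top V$, where the $k$ rows of $V$ are orthonormal eigenvectors of $C$. Let $\Sigma=VCV^\top$, so that $V^\top\Sigma V\preceq C$. Define
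\[
\Gamma=(\Sigma+\mu I)^{1/2},\qquad g_i=\Gamma^{-1}Vh_i,\qquad B=\Gamma V\Pi .
\]
Expanding $\|Va_i\|^2$ gives
\begin{equation}\label{eq:split}
s_i=\eta+\|a_i\|^2-\|Vh_i\|^2-2g_i^\top Bb_i-\|Pb_i\|^2 .
\end{equation}
From \eqref{eq:tail} we obtain
\begin{equation}\label{eq:bounds}
B^\top B\preceq2\mu I,\qquad\sum_iw_i\|Pb_i\|^2\le k\mu,\qquad\sum_iw_i\|g_i\|^2\le4k .
\end{equation}
For the last bound, write $h_i=a_i-b_i$. Then $\sum_iw_i\|\Gamma^{-1}Va_i\|^2=\tr(\Gamma^{-2}\Sigma)\le k$, and $\sum_iw_i\|\Gamma^{-1}Vb_i\|^2\le k$ by the second bound.

We now estimate each of the three unknown terms in \eqref{eq:split} with error $O(\sqrt\eps)$ in the norm $\|\cdot\|_*$.

\paragraph{The first term.}
Guess the restrictions of $V$ and $\Gamma^{-1}V$ to $H$, each to within $\eps^2\eta$ in operator norm. These are $k\times\dim H$ matrices with entries at most $\mu^{-1/2}$, so a grid of size $\exp(O(k\log N\cdot\dim H))$ suffices. We obtain $\|Vh_i\|^2$ to within $O(\eps\eta)=O(\eps s_i)$, which is accurate enough by \eqref{eq:total}.

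We also obtain vectors $\hat g_i$ with $\|\hat g_i-g_i\|^2\le\eta$ and $|(\hat g_i-g_i)^\top Bb_i|=O(\eps\eta)$. Thus $\sum_iw_i\|\hat g_i\|^2=O(k)$, and we may replace $g_i$ by $\hat g_i$ in \eqref{eq:split}.

\paragraph{The second term.}
Ignore indices with $\hat g_i=0$ or $b_i=0$, for which this term vanishes. Apply Lemma~\ref{lem:guess} with $\delta=\sqrt\mu$ to
\[
x_i=\Big(\frac{\hat g_i}{\|\hat g_i\|},\frac{b_i}{\|b_i\|}\Big),\qquad
Z=\begin{pmatrix}I&B/(3\sqrt\mu)\\B^\top/(3\sqrt\mu)&I\end{pmatrix}.
\]
The off-diagonal block has rank at most $k$ and norm at most $1/2$, so $\Psi(Z)\le k$. We learn
\[
x_i^\top Zx_i=2+\frac{2\,\hat g_i^\top Bb_i}{3\sqrt\mu\,\|\hat g_i\|\|b_i\|}\le3
\]
to within $6\sqrt\mu$, and hence $\hat g_i^\top Bb_i$ to within $9\mu\|\hat g_i\|\|b_i\|$. By \eqref{eq:tail}, the squared error in $\|\cdot\|_*$ is $O(\mu^2\sum_iw_i\|\hat g_i\|^2)=O(\eps)$.

\paragraph{The third term.}
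For $b_i\ne0$, put $t_i=\|Pb_i\|^2/\|b_i\|^2\in[0,1]$. For each power of two $\beta\in[1,1/(4\mu)]$, apply Lemma~\ref{lem:guess} to the vectors $b_i/\|b_i\|$, with $Z=I+\beta P$ and $\delta=\sqrt{\beta\mu}$. Here $\Psi(Z)\le\beta k$. We obtain numbers $y_{i\beta}$ with
\[
|1+\beta t_i-y_{i\beta}|\le\sqrt{\beta\mu}\,y_{i\beta}.
\]
Let $\hat t_i$ be any number that satisfies all of these inequalities in place of $t_i$. For the largest $\beta$ with $\beta t_i\le1$, we have $y_{i\beta}\le4$ and $1/\beta\le\max\{2t_i,8\mu\}$. Hence
\[
(\hat t_i-t_i)^2\le64\mu/\beta=O(\mu t_i+\mu^2).
\]
By \eqref{eq:total}, \eqref{eq:tail} and \eqref{eq:bounds}, the estimates $\hat t_i\|b_i\|^2$ have squared error
\[
O\Big(\mu\sum_iw_i\|Pb_i\|^2+\mu^2\sum_iw_is_i\Big)=O(\eps).
\]

\paragraph{Wrapup.}
Substitute the three estimates into \eqref{eq:split}, and clip the result to $[0.9\sigma_i^0,1.1\sigma_i^0]$. This interval contains $s_i$. So the clipped vector $\sigma$ has $\sigma_i\ge s_i/2$ and $\|\sigma-s\|_*^2=O(\eps)$, and Lemma~\ref{lem:reweight} applies.

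The last two terms used Lemma~\ref{lem:guess} $O(\log N)$ times, with $4k/\mu$ moves each. Altogether there are $\exp(O((k^2+k/\mu)\log^2N))=\exp(O(\Lambda\log^2N))$ branches. This proves Theorem~\ref{thm:small}.\qed

\section{Hardness}

\begin{fact}[\cite{BS,Din,PY}]\label{fact:cut}
There are constants $r$ and $\kappa>0$ for which the following problem {\sf GapCut} is NP-hard. The input is a graph with $N$ vertices, edge set $E$ and maximum degree at most $r$, together with a number $c^*$. The task is to distinguish $\MC\ge c^*$ from $\MC\le c^*-\kappa N$. The reduction maps 3SAT formulas of size $m$ to graphs with $N\le m\log^{O(1)}m$.
\end{fact}

The time bounds in Theorems~\ref{thm:huber} and \ref{thm:hardlp} follow from this fact and the reductions below. (For $\alpha=1$ in Theorem~\ref{thm:huber}, use $N\approx k^2/\log^4k$.) We write $Q$ for the projection onto $F^\perp$. Rounding coordinates to $O(\log N)$ bits has a negligible effect on all the gaps.

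\subsection{The losses $x^p$}

Let $q=p/2\in[1/2,1)$, so that a point $a$ costs $(a^\top Qa)^q$.

\begin{proof}[Proof of Theorem~\ref{thm:hardlp}(i)]
Let $u_1=(\cos t,\sin t)$ and $u_2=(\sin t,\cos t)$. On symmetric $2\times2$ matrices with $0\preceq X\preceq I$, define the concave function
\[
h_t(X)=(u_1^\top Xu_1)^q+(u_2^\top Xu_2)^q-\tr X .
\]
The extreme points of its domain are $0$, $I$ and the rank-one projections. We have $h_t(0)=h_t(I)=0$. For small $t>0$, the rank-one projection annihilating $u_1$ has value $(\cos2t)^p-1<0$. So every minimizer is a convex combination of minimizing rank-one projections, and has trace one.

The function $h_0$ is nonnegative. Among matrices of trace one it vanishes only at $X_1=\diag(1,0)$ and $X_2=\diag(0,1)$. Given $\rho>0$, compactness therefore gives $t>0$ and $c_0>0$ such that $h_t\ge\min h_t+c_0$ outside the $\rho$-neighborhoods of $X_1$ and $X_2$. By symmetry, each neighborhood contains a minimizing rank-one projection.

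Give each vertex $v$ a coordinate plane with basis $e_{v1},e_{v2}$, and let $k=N$. Place $B=\lceil2r/c_0\rceil$ copies of $u_1$ and of $u_2$ in every plane. If $Q_v$ are the diagonal blocks of $Q$, these points cost $BN+B\sum_vh_t(Q_v)$, because $\tr Q=N$. For each edge $uv$, add the points $e_{u1}+e_{v2}$ and $e_{u2}+e_{v1}$.

Call $v$ \emph{good}, with label $j$, if $Q_v$ is within $\rho$ of $X_j$. Since $Q^2=Q$, the off-diagonal blocks at a good vertex have norm $O(\sqrt\rho)$. An edge with two good ends thus costs $2$ if the labels agree and $2^q$ if they differ, up to an error of $O(\rho^{1/4})$. A vertex that is not good pays an extra $Bc_0\ge2r$, which covers the ideal cost of its edges under any labeling. Conversely, every cut is realized by a block-diagonal $Q$ whose blocks are minimizers. Therefore
\[
\OPT=BN(1+\min h_t)+2|E|-(2-2^q)\,\MC\pm O(\rho^{1/4})N .
\]
For a small constant $\rho$, the two cases of {\sf GapCut} differ by $\Omega(N)$, while $\OPT=O(N)$.
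\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardlp}(ii)]
Weights can be absorbed by scaling the points. Take the points $a/\sqrt N$, with total weight one, where $a$ ranges over an $8$-wise independent multiset in $\{\pm1\}^N$ of polynomial size \cite{ABI}. For each edge $jl$, add $(e_j-e_l)/\sqrt2$ with weight $\omega/N^3$, where $\omega$ is a small constant.

Let $F$ be spanned by a unit vector $v$, and put $\nu=\sum_jv_j^4\ge1/N$. The second, fourth, sixth and eighth moments of $\ip av$ are $1$, $3-2\nu$, $15+O(\nu)$ and $O(1)$. On $[0,1]$ we have $(1-t)^q=1-qt-c_2t^2-c_3t^3+O(t^4)$, with $c_2>0$. So the first family of points costs a constant plus $2c_2\nu/N^2+O(\nu/N^3)$. The second family costs
\[
\omega N^{-3}\Big(|E|-\frac q2\sum_{jl\in E}(v_j-v_l)^2+O(\nu)\Big).
\]
Let $x\in\{\pm1\}^N$ be the sign vector of $v$, and let $u=N\nu-1\ge0$. Then
\[
\|v-x/\sqrt N\|^2\le N\sum_j(v_j^2-1/N)^2=u,
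\]
so $\sum_{jl\in E}(v_j-v_l)^2=4\cut(x)/N+O(\sqrt u)$. For an explicit number $C'$ independent of $v$,
\[
N^3\cost(F)=C'+2c_2u-2q\omega\cut(x)/N+O\big(\omega\sqrt u+(1+u)/N\big).
\]
Every cut is attained with $u=0$, and positive $u$ gains at most $O(\omega^2+1/N)$. Thus $N^3\OPT=C'-2q\omega\,\MC/N+O(\omega^2+1/N)$. The gap is $\Omega(N^{-3})$, and $\OPT=O(1)$.
\end{proof}

\subsection{The Huber loss}

Up to scaling, the Huber loss is $M(x)=x^2-(x-1)_+^2$. Thus
\[
M(\sqrt s)=s-\tfrac14\psi(s-1),\qquad\text{where }\psi(t)=4\big(\sqrt{1+t_+}-1\big)^2 .
\]
The function $\psi$ is convex, with $\psi(t)\le t_+^2$ and $0\le\psi'(t)\le2t_+$. Near zero, $\psi(t)=t_+^2(1+O(t))$.

Fix rational constants $\rho,\omega,1/\ell,\delta$, each sufficiently small in terms of those before it, with $\ell$ an even integer. Put
\[
L=\ell N,\qquad\theta=\delta\sqrt{k/L}\le\delta .
\]
The notation $o(1)$ refers to $k\to\infty$, with $k\le N\le k^2/\log^4k$.

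\subsubsection{A random frame}

Partition $\{1,\dots,L\}$ into sets $I_v$ of size $\ell$, one for each vertex. Let $\mathcal E$ be the set of ordered pairs $(i,j)$ whose indices belong to equal or adjacent vertices. Let $G$ have independent uniform columns $g_1,\dots,g_L\in\{\pm1/\sqrt k\}^k$. For $(i,j)\in\mathcal E$, define
\[
E_{ij}=g_ig_j^\top-[i=j]\,I/k .
\]
Let $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ have size $\ell\times\ell$. Fix a maximum cut $x\in\{\pm1\}^N$, and let $T_x$ be block diagonal with blocks $x_vJ^\top$.

\begin{lemma}\label{lem:frame}
With probability $1-o(1)$:
\begin{enumerate}
\item[(i)] $\nu\equiv\max_{i\ne j}|\ip{g_i}{g_j}|=O(\sqrt{\log k/k})=o(\theta)$;
\item[(ii)] $\|G\|$ and $\|GT_xG^\top\|$ are at most an absolute constant times $\sqrt{L/k}$;
\item[(iii)] the Gram matrix of $(E_{ij})_{(i,j)\in\mathcal E}$ is within $o(1)$ of $I$ in operator norm.
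\end{enumerate}
\end{lemma}

\begin{proof}
Hoeffding's inequality gives (i), and also $\E\nu^4=O(\log^2k/k^2)$. The bound on $\|G\|$ is standard \cite{Ver}. We can write $GT_xG^\top=T-T^\top$ with $T=G'\Sigma G''^\top$, where $G'$ and $G''$ are disjoint sets of columns and $\Sigma$ is a diagonal sign matrix. Given $G''$, for unit $u,u'$ the variable $u^\top Tu'$ is subgaussian with variance proxy $\|G''\|^2/k$. Nets on the two spheres in $\R^k$ give $\|T\|=O(\|G''\|)$, which proves (ii).

For (iii), write $e,e'$ for pairs in $\mathcal E$. Expanding the inner product shows that $\ip{E_e}{E_{e'}}=[e=e']+O(\nu+1/k)$. Each pair shares an index with only $O(1)$ others, so these entries contribute $I+o(1)$. It remains to bound the matrix $R$ of entries with disjoint $e,e'$. Each such entry is $O(\nu^2+1/k)$.

We use decoupling, as in \cite{Ver}, together with the following inequality \cite{Tro}. For independent random vectors $\xi_e\in\R^m$,
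\begin{equation}\label{eq:rosenthal}
\E\Big\|\sum_e\xi_e\xi_e^\top\Big\|=O\Big(\Big\|\sum_e\E\xi_e\xi_e^\top\Big\|+\log(2m)\,\E\max_e\|\xi_e\|^2\Big).
\end{equation}
Split $\mathcal E$ into $O(1)$ classes of pairwise disjoint pairs. Within a class, the $E_e$ are independent. They satisfy $\|E_e\|_F\le1$ and $\E\ip{E_e}{Y}^2\le2\|Y\|_F^2/k^2$ for all $Y$. Let $\Phi$ be the matrix whose columns are the vectorized $E_e$. Applying \eqref{eq:rosenthal} to each class gives $\E\|\Phi\|^2=O(L/k^2+\log k)=O(\log k)$.

For a set $S$ of indices, let $\Phi_S$ be $\Phi$ with every column not indexed within $S$ set to zero. Put $R_S=\Phi_S^\top\Phi_{S^c}$. Condition on the $g_i$ with $i\in S$, apply \eqref{eq:rosenthal} to the columns of $R_S$ class by class, and then average. This gives
\[
\E\|R_S\|^2=O\Big(\frac L{k^2}\,\E\|\Phi\|^2+L\log k\cdot\E(\nu^2+1/k)^2\Big)=O\Big(\frac{L\log^3k}{k^2}\Big)=o(1).
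\]
Finally, $R$ is the average of $WR_SW$ over all $S$. Here $W$ is diagonal, with entry $2$ or $4$ according as $e$ has one or two distinct indices. Hence $\E\|R\|=o(1)$.
\end{proof}

Assume these events. For a $k\times k$ matrix $Y$, let $\hat Y$ be the $L\times L$ matrix with entries $\ip{E_{ij}}{Y}$ on $\mathcal E$ and zeros elsewhere. By (iii),
\begin{equation}\label{eq:bessel}
\|\hat Y\|_F^2\le(1+o(1))\|Y\|_F^2 .
\end{equation}

\subsubsection{The instance}

There is one gadget for each vertex and one for each edge. A gadget has an index set $I$, an antisymmetric orthogonal matrix $J_I$, and a weight $\omega_I$. For a vertex $v$ these are $I_v$, $J$ and $1$. For an edge $uv$ they are $I_u\cup I_v$, $J\oplus(-J)$ and $\omega$. The points of the gadget are
\[
a=\sqrt{1+3\theta}\,(Gw,\ \pm GJ_Iw)\in\R^{2k},\qquad w\in\{\pm|I|^{-1/2}\}^I .
\]
Each is repeated $m_0\omega_I2^{-|I|}$ times, where the constant $m_0$ makes these numbers integers.

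Let $Q_0$ project onto the last $k$ coordinates, and write $X=Q-Q_0$ in $k\times k$ blocks. Since $Q$ is a projection of rank $k$,
\[
X_{11}\succeq0,\qquad X_{22}\preceq0,\qquad\tr X_{11}=-\tr X_{22}=\tfrac12\|X\|_F^2 .
\]
Let $\tr_v$ denote the trace of the $I_v\times I_v$ block, and define
\[
y_v=\frac{\tr_v(\hat X_{11}+\hat X_{22})}{\theta\ell},\qquad
z_v=\frac{2\tr_v(\hat X_{12}J_{I_v})}{\theta\ell},\qquad
m=\frac{\|X\|_F^2}{\theta^2\ell}.
\]
The signs of the diagonal blocks give $\tr(X_{11}X_{22})\le0$, so that $\|X_{11}+X_{22}\|_F^2\le\|X_{11}\|_F^2+\|X_{22}\|_F^2$. By Cauchy--Schwarz and \eqref{eq:bessel},
\begin{equation}\label{eq:budget}
\sum_v(y_v^2+z_v^2/2)\le(1+o(1))\,m .
\end{equation}

For a gadget point, Lemma~\ref{lem:frame}(i) gives
\begin{equation}\label{eq:point}
a^\top Qa-1=3\theta+o(\theta)+(1+3\theta)\xi,\qquad
\xi=w^\top\big(\hat X_{11}+J_I^\top\hat X_{22}J_I\pm2\hat X_{12}J_I\big)w .
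\end{equation}
The terms $I/k$ in the $E_{ii}$ cancel here, because $\tr X=0$ and $w^\top J_Iw=0$. The mean of $\xi$ over $w$ is $\theta(y_I\pm z_I)$, where $(y_I,z_I)$ equals $(y_v,z_v)$ for a vertex and $\frac12(y_u+y_v,\,z_u-z_v)$ for an edge. A quadratic form $w^\top Yw$ has variance at most $2\|Y\|_F^2/|I|^2$. So by \eqref{eq:bessel}, the variances of $\xi$ over all gadgets sum to $O(\theta^2m/\ell)$.

Define the \emph{gain}
\[
\mathcal G(Q)=\theta^{-2}\sum_I\omega_I\sum_\pm\E_w\,\psi(a^\top Qa-1)-14\sum_vy_v-\tfrac72m .
\]
We add further points that make the total cost an affine function of $\mathcal G$. Let $C_g=\sum aa^\top$, summed over gadget points with multiplicity, and let $\lambda=\|C_g\|$. Then $\lambda=O(\|G\|^2)=O(N/k)$. The positive semidefinite matrix
\[
C_1=\frac{14\theta}\ell\diag(GG^\top,GG^\top)+\frac7\ell(I-Q_0)
\]
satisfies $\tr(C_1X)=\theta^2(14\sum_vy_v+\frac72m)$.

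The matrix $\lambda I-C_g+m_0C_1/4$ is positive semidefinite with trace $O(N)$. Write it as $\sum ff^\top$ for $O(N)$ vectors $f$ of norm at most one, and add these vectors to the instance. Each costs exactly $f^\top Qf$. Consequently
\begin{equation}\label{eq:cost}
\cost(F)=\lambda k+\frac{m_0}4\tr(C_1Q_0)-\frac{m_0\theta^2}4\,\mathcal G(Q),
\end{equation}
and the first two terms are $O(N)$.

\subsubsection{Analysis}

Put
\[
\Gamma(y,z)=(3+y+z)_+^2+(3+y-z)_+^2,\qquad H(y,z)=\Gamma(y,z)-14y-\tfrac72y^2-\tfrac74z^2 .
\]

\begin{lemma}\label{lem:well}
We have $H\le21$ everywhere. There is $c_0=c_0(\rho)>0$ such that $H\le21-c_0(1+y^2+z^2)$ outside the $\rho$-neighborhoods of $(0,4)$ and $(0,-4)$.
\end{lemma}

\begin{proof}
By symmetry, let $z\ge0$. If $z\ge|3+y|$, then
\[
H=21-\tfrac52y^2+2y(z-4)-\tfrac34(z-4)^2,
\]
and this quadratic form in $(y,z-4)$ is negative definite. If $z\le3+y$, then $H$ increases with $z$, so
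\[
H\le H(y,3+y)=\tfrac{81}4-\tfrac12y-\tfrac54y^2\le20.3 .
\]
If $z\le-(3+y)$, then $H=14-\frac72(y+2)^2-\frac74z^2$. In each region the bound tends to $-\infty$ quadratically in $\|(y,z)\|$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:gain}
For large $k$,
\[
\max_Q\mathcal G(Q)=21N+\omega\,(18|E|+31\,\MC)\pm O(\omega\rho)N,
\]
where the implied constant depends only on $r$.
\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $r$.

\emph{Upper bound.} By \eqref{eq:point},
\[
\psi(a^\top Qa-1)\le(3\theta+\xi)_+^2+O(\delta)(\theta^2+\xi^2).
\]
The derivative of $t_+^2$ is $2$-Lipschitz, so $\E(3\theta+\xi)_+^2\le(3\theta+\E\xi)_+^2+\mathrm{Var}\,\xi$. Summing over gadgets and using \eqref{eq:budget},
\[
\mathcal G\le\sum_I\omega_I\Gamma(y_I,z_I)-14\sum_vy_v-\tfrac72m+O(\delta+1/\ell)(N+m).
\]
The total coefficient of $m$ is negative. So \eqref{eq:budget} gives, for some $\gamma=O(\delta+1/\ell)$,
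\[
\mathcal G\le\sum_v\big[H(y_v,z_v)+\gamma(1+y_v^2+z_v^2)\big]+\omega\sum_{\text{edges }I}\Gamma(y_I,z_I).
\]

Call $v$ \emph{good} if $(y_v,z_v)$ is within $\rho$ of $(0,\pm4)$, and label every vertex by the sign of $z_v$. An edge with two good ends has $\Gamma=49+O(\rho)$ if it is cut, and $\Gamma=18+O(\rho)$ otherwise. Any other edge has $\Gamma=O(1+y_v^2+z_v^2)$ for one of its bad ends $v$. Since $\omega$ and $\gamma$ are small relative to $c_0$, Lemma~\ref{lem:well} absorbs all terms charged to bad vertices. Each good vertex contributes at most $21+O(\gamma)$, and $\gamma\le\omega\rho$. This proves the upper bound.

\emph{Lower bound.} Let $B=2\theta\,GT_xG^\top$. This matrix is antisymmetric, and $\|B\|=O(\delta)$ by Lemma~\ref{lem:frame}(ii). Put
\[
R=\tfrac12\Big(I-\sqrt{I-4B^\top B}\Big),\qquad Q=\begin{pmatrix}R&B\\B^\top&I-R\end{pmatrix}.
\]
The matrix $R$ commutes with $B$, and $R-R^2=B^\top B=BB^\top$. Hence $Q$ is a projection of rank $k$. Moreover $X_{11}+X_{22}=0$, so every $y_v$ is zero.

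As $T_x$ has zero diagonal, $B=2\theta\sum(T_x)_{ij}E_{ij}$. Lemma~\ref{lem:frame}(iii) therefore gives $\|B\|_F^2=(4+o(1))\theta^2L$ and $\|\hat B-2\theta T_x\|_F^2=o(\theta^2L)$. It follows that
\[
m=\frac{2\tr R}{\theta^2\ell}=(8+O(\delta))N,\qquad\sum_v(z_v-4x_v)^2=o(N).
\]

By Jensen's inequality and \eqref{eq:point}, a gadget contributes at least
\[
\omega_I\theta^{-2}\sum_\pm\psi\big(\theta(3+o(1)\pm(1+3\theta)z_I)\big).
\]
Replace each $z_v$ by $4x_v$, and each argument of $\psi$ by the resulting value $\theta(3\pm z_I)$. Since $|\psi(t)-\psi(t')|\le(|t|+|t'|)|t-t'|$, Cauchy--Schwarz bounds the total change by $O(\delta)N$. Each vertex now contributes $49-O(\delta)$. Each edge contributes $\omega(49-O(\delta))$ if it is cut, and $\omega(18-O(\delta))$ otherwise. Subtracting $\frac72m=(28+O(\delta))N$ gives the lower bound, as $\delta\le\omega\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:huber}]
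Take $\rho$ small relative to $\kappa$. By Lemma~\ref{lem:gain} and \eqref{eq:cost}, with probability $1-o(1)$ the optimum lies on the correct side of a computable threshold, with margin $\Omega(\theta^2N)=\Omega(k)$. The optimum is $O(N)$, so a $(1+ck/N)$-approximation decides {\sf GapCut} for a small enough constant $c$. The instance has $O(N)$ points in $\R^{2k}$.
\end{proof}

\end{document}
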